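# Constant-time OTOC decay and slow entanglement growth in spin chains with uniform all-to-all interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Ising chain with an added infinite range XX interaction of strength $J$ has been proposed, on numerical grounds, as a fast scrambler with scrambling time $t^*\propto\log N$. We derive its infinite temperature out-of-time-order correlator (OTOC) at large $N$. On all but $\ln N$ sites it converges to $\cos^2(2Jt)$, so it decays completely in a time independent of $N$ and then revives. We also prove that a uniform all-to-all interaction, of any strength and time dependence, adds at most $e^{O(\sqrt{\ln N})}$ per unit time to the entanglement generated by a static local Hamiltonian. This bound is optimal up to the constant in the exponent. No chain of this type can reach volume-law entanglement before a time $N^{1-o(1)}$.

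## I. Introduction

Scrambling is the spreading of local quantum information over many degrees of freedom. Black holes are conjectured to scramble in a time logarithmic in their entropy, and a system that does the same is called a fast scrambler [1,2]. The original conjecture concerns the entanglement of large subsystems. In practice it is usually tested through the decay of OTOCs.

Li, Choudhury and Liu proposed a simple, disorder-free candidate: a nearest neighbor Ising chain with a uniform XX coupling [3]. Small-size numerics and classical spin simulations led them to report $t^*\propto\log N$ together with rapid entanglement growth. Belyansky *et al.* proposed a related model and left the $N$-dependence of its entanglement growth open [4].

Existing theorems do not settle these claims. The operator growth bounds of Yin and Lucas [5] and Shou *et al.* [6] give only $t^*\gtrsim N^{-1/2}$ for couplings of order one. The small incremental entangling theorem [7] bounds the entangling rate by the coupling across a cut, which here is of order $|J|N^2$.

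In this paper we determine the OTOC of the chain of Ref. [3] at large $N$, and find a decay time of order one in place of $\log N$. We then bound entanglement growth in a much wider class of models, with no dependence on the strength of the collective interaction. The proofs are in the appendices.

## II. Model

We consider an open chain with an even number $N$ of sites:
$$
H=H_{\rm loc}+J\sum_{i<j}(\sigma_i^x\sigma_j^x+\sigma_i^y\sigma_j^y),\qquad
H_{\rm loc}=\sum_{i=1}^{N-1}\big[\sigma_i^z\sigma_{i+1}^z+\alpha(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y)\big].\tag{1}
$$
The main model of Ref. [3] is $\alpha=0$. As in that work, $J$ is not rescaled with $N$, and the OTOC is taken at zero magnetization.

Let $\mathbf S=\frac12\sum_i\boldsymbol\sigma_i$, and define the operator $S\ge0$ by $\mathbf S^2=S(S+1)$. In the sector $S_z=0$, up to a constant,
$$
H=K+H_{\rm loc},\qquad K=2J\,\mathbf S^2 .
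$$
Typically $S\sim\sqrt N$. The gaps of $K$ and the typical magnitude of $H_{\rm loc}$ are then both of order $\sqrt N$, so $H_{\rm loc}$ is not small in norm.

## III. Out-of-time-order correlations

Let $\langle\cdot\rangle$ be the normalized trace over the sector $S_z=0$, and set
$$
F(j,t)=\tfrac12\Big(1+{\rm Re}\,\langle\sigma_1^z(t)\sigma_j^z\sigma_1^z(t)\sigma_j^z\rangle\Big).
$$

**Theorem 1.** *Fix $J\neq0$ and a real $\alpha$. If $T_N=o(\sqrt{\ln N})$, then*
$$
\lim_{N\to\infty}\ \max_{\ln N\le j\le N}\ \sup_{0\le t\le T_N}\big|F(j,t)-\cos^2(2Jt)\big|=0 .
$$

The OTOC thus vanishes on all these sites at $t=\pi/(4|J|)$ and returns to one at $t=\pi/(2|J|)$. The limit does not depend on $\alpha$. It is the same at the integrable point $\alpha=1$ as at $\alpha=0$, where Ref. [3] finds Wigner-Dyson statistics.

The mechanism is simple. Each spin precesses about $\mathbf S$ at frequency about $4JS$. The operator $\sigma_j^z$ changes $S$ by $\pm1$, which shifts the phase of every other spin by $\pm4Jt$. Appendix A shows that the local interaction does not destroy this phase relation.

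## IV. Quench dynamics

For entanglement we treat a more general system. Let $A$ consist of $n\ge2$ qubits. Let $A'$ be an idle reference of dimension at most $2^n$, possibly trivial, and let $E$ be any finite-dimensional system. Consider
$$
H(t)=H_A+H_c(t)+\sum_{x\in A}\sum_{a}\sigma_x^a\otimes h_x^a(t),\tag{2}
$$
with piecewise continuous time dependence and the following properties.

- $H_A$ is a time-independent sum of one- and two-qubit Pauli terms on $A$. At each site, the absolute coefficients of the terms touching it sum to at most $\Lambda$. Disorder is allowed.
- $H_c(t)$ acts on $AE$ and commutes with all permutations of the qubits of $A$. Its strength is unrestricted.
- The $h_x^a(t)$ act on $E$, and $\sum_{x,a}\|h_x^a(t)\|\le b$.

Let $\mathcal S(t)$ be the von Neumann entropy of $AA'$.

**Theorem 2.** *There is a constant $C$, depending only on $\Lambda$, such that for every initial state*
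$$
|\mathcal S(t)-\mathcal S(0)|\le C\,b\,t+(1+t)\,e^{C\sqrt{\ln n}} .\tag{3}
$$

For Eq. (1), take $A$ to be the left half of the chain. The all-to-all term and the bonds of the right half belong to $H_c$, and $b=1+2|\alpha|$. Starting from the Néel state or any other product state, a half-chain entropy proportional to $N$ therefore requires
$$
t\ge N e^{-O(\sqrt{\ln N})} .
$$
This holds for every $J$, even one that depends on $N$ and $t$. For half of a cubic lattice in $d\ge2$ dimensions, $b\sim N^{1-1/d}$ and the time is at least of order $N^{1/d}$, as it is without the all-to-all term.

The bound also limits Hayden-Preskill recovery [1]. Let every input spin be maximally entangled with a reference, with $A'$ purifying $A$ and the other references included in $E$. Let $R\subset A'$ purify $k$ message qubits, and give the receiver $E$ and $A'\setminus R$. The chain rule bounds the receiver's mutual information with $R$ by $I(A':E)=\mathcal S(t)$. Perfect recovery requires $2k\ln2$, so in a chain $k\le(1+t)N^{o(1)}$.

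The last term in Eq. (3) cannot be replaced by a power of $\ln n$.

**Theorem 3.** *There is $c>0$ such that, for all large $n$, some Hamiltonian of the form (2), with nearest neighbor $H_A$, $\Lambda=2$ and $b=0$, takes a pure product state to a state with $\mathcal S(t)\ge e^{c\sqrt{\ln n}}$ in a time $t\le1$.*

Theorems 2 and 3 are proved in Appendices B and C.

## V. Experimental realizations

Ref. [3] proposes to realize Eq. (1) by coupling an Ising chain to a cavity mode. Theorem 1 gives a test for that platform: the OTOC of distant spins should revive at $t=\pi/(2|J|)$. The theorem is asymptotic, and we do not estimate how large $N$ must be.

Theorem 2 does not require adiabatic elimination of the cavity. A uniformly coupled mode can be included in $E$, and the bound is independent of its photon number cutoff. Stronger coupling, additional uniform modes and global pulses are all covered. Faster entanglement growth requires leaving the class (2), for example through site-dependent long range couplings or site-resolved driving.

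## VI. Comparison with other fast scramblers

Theorem 2 covers the static chain of Belyansky *et al.* [4]. It does not cover their random circuit, whose single-site gates vary in both space and time. The fast protocols of Refs. [5,6] also use site-resolved control. Recent logarithmic lower bounds for the SYK model and random spin models [8] concern a different class of couplings.

OTOCs that decay in constant time are known on star graphs [9] and in the circuit of Ref. [4] at strong coupling. Theorem 1 gives the full limiting function for a static chain whose local and collective parts do not commute.

Harrow *et al.* separated OTOC decay from entanglement growth using graphs with few edges across a cut [10]. Here of order $N^2$ bonds cross the cut. Slow entanglement growth has also been found in collective spin models [11,12], where conservation of total spin confines the dynamics to small subspaces. A generic local term removes this constraint, and Theorem 2 allows such terms at full strength. Kim and Kuwahara have bounded entanglement in gapped fully connected models [13], but for ground states.

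## VII. Summary and outlook

The OTOC of the chain (1) decays in a time of order one and revives, while volume-law entanglement takes an almost linear time. The chain is therefore not a fast scrambler in the sense of Ref. [2], and neither is any static local lattice model with an added uniform interaction.

Two questions remain open. Theorem 1 does not say when the revivals end. Theorem 3 uses a tailored chain and fast pulses, so the static model (1) may obey a smaller bound than Eq. (3).

## Appendix A: The limiting OTOC

Write $\|X\|$ for the operator norm, $\|X\|_q=(2^{-N}{\rm Tr}|X|^q)^{1/q}$, and $\|X\|_*=\langle X^\dagger X\rangle^{1/2}$. The sector $S_z=0$ has dimension $\binom N{N/2}$, so
$$
\|X\|_*\le CN^{1/4}\|X\|_2 .\tag{A1}
$$
Constants in this appendix may depend on $J$, $\alpha$ and the parameter $\epsilon$ introduced below. We take $N$ large and write $W=\sigma_1^z$, $B=\sigma_j^z$.

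### 1. Collective variables

A *pattern* $p$ is a nontrivial Pauli string modulo translation. Its length $\ell(p)$ is that of the shortest interval containing its support. Let $Q_p$ be $N^{-1/2}$ times the sum of the translates of $p$ that fit in the chain. These translates split into $\ell$ classes, each with at most $N/\ell$ strings of disjoint support. Khintchine's inequality then gives, for $q\ge2$,
$$
\|Q_p\|_q\le\sqrt{q\ell},\qquad \|Q_p\|\le\sqrt N .\tag{A2}
$$

A *collective variable* is a fixed linear combination of the $Q_p$, plus $N^{-1/2}$ times a bounded operator supported within a bounded distance of the ends. If $X$ and $X'$ are collective variables, so is $\sqrt N[X,X']$. Examples are $s_a=S_a/\sqrt N$ and $H_{\rm loc}/\sqrt N$.

Put $r=(S+\frac12)/\sqrt N$. A *cutoff* is an operator $\varphi(r)$ with $\varphi$ smooth and supported in a fixed compact subset of $(0,\infty)$. The function may depend on $N$, but each derivative must be bounded uniformly in $N$.

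Let $\mathcal P$ be the algebra of polynomials in collective variables and cutoffs, with a bounded number of terms, bounded degree and bounded coefficients. Every $X\in\mathcal P$ has $\|X\|_q=O(1)$ for each fixed $q$. Let $X^{(k)}$ be the part of $X$ that raises $S$ by $k$. A single-site Pauli $\sigma$ changes $S$ by at most one, so only boundedly many $k$ occur. For the same reason $\|[\varphi(r),\sigma]\|=O(N^{-1/2})$, and the Leibniz rule gives
$$
\|[X,\sigma]\|_q=O(N^{-1/2})\qquad(X\in\mathcal P).\tag{A3}
$$

**Lemma 1.** *If $X,X'\in\mathcal P$ and $\varphi(r)$ is a cutoff, then $\mathcal DX:=N^{-1/2}[\mathbf S^2,X]$, $X^{(k)}\varphi(r)$ and $\sqrt N[X,X']$ belong to $\mathcal P$.*

*Proof.* The derivation $\mathcal D$ annihilates cutoffs. It sends a collective variable $X$ to $\sum_a\{s_a,\sqrt N[s_a,X]\}$. Hence it preserves $\mathcal P$. Next,
$$
\mathcal DX^{(k)}=X^{(k)}\,2k\,r_k,\qquad r_k=r+\frac{k}{2\sqrt N}.
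$$
On the support of $\varphi$ the numbers $2kr_k$ are uniformly separated. Lagrange interpolation therefore writes $X^{(k)}\varphi(r)$ as a finite sum of terms $\mathcal D^lX$ times cutoffs. Finally,
$$
\sqrt N[\varphi(r),X]=\sum_kX^{(k)}\sqrt N\,\big(\varphi(r+k/\sqrt N)-\varphi(r)\big)\in\mathcal P ,
$$
and the last claim follows from the Leibniz rule. ∎

### 2. Averaging over the precession

Fix $\epsilon\in(0,1)$ and let $\Pi$ project onto $\epsilon\le r\le1/\epsilon$. The fraction of $S_z=0$ states with $S\ge s$ is $\binom N{N/2+s}/\binom N{N/2}$. Therefore
$$
\xi^2:=\|1-\Pi\|_*^2\longrightarrow1-e^{-2\epsilon^2}+e^{-2/\epsilon^2},\tag{A4}
$$
and this limit vanishes as $\epsilon\to0$. Choose a cutoff $0\le\chi\le1$ equal to one on a neighborhood of $[\epsilon,1/\epsilon]$. We now perform two Schrieffer-Wolff steps [14].

**Lemma 2.** *There are an anti-Hermitian $G\in\mathcal P$ and a Hermitian $Y\in\mathcal P$, both commuting with $S_z$, such that $[Y,S]=0$ and*
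$$
\big\|\big(e^G(K+H_{\rm loc})e^{-G}-K-H_{\rm loc}^{(0)}-Y\big)\Pi\big\|_2=O(N^{-1/2}).
$$

*Proof.* For Hermitian $X\in\mathcal P$, define
$$
\Gamma(X)=\sum_{k\ne0}X^{(k)}\frac{\chi(r_k)}{4Jk\,r_k}.
$$
This lies in $\mathcal P$. It is anti-Hermitian because $r_k$ is the mean of the initial and final values of $r$. It satisfies
$$
[\Gamma(X),K]\,\Pi=-\sqrt N\,(X-X^{(0)})\,\Pi .
$$
Set
$$
G_1=\Gamma(H_{\rm loc}/\sqrt N),\qquad X_2=[G_1,H_{\rm loc}]+\tfrac12[G_1,[G_1,K]],\qquad G=G_1+N^{-1/2}\Gamma(X_2).
$$
By Lemma 1, $X_2\in\mathcal P$, while ${\rm ad}_G^3K$ and ${\rm ad}_G^2H_{\rm loc}$ lie in $N^{-1/2}\mathcal P$. Conjugation by $e^{uG}$ preserves the 2-norm. Taylor's formula thus gives
$$
e^G(K+H_{\rm loc})e^{-G}=K+H_{\rm loc}+[G_1,K]+X_2+N^{-1/2}[\Gamma(X_2),K]+O(N^{-1/2})
$$
in that norm. Multiply by $\Pi$ and take $Y=X_2^{(0)}\chi(r)$. ∎

To identify $H_{\rm loc}^{(0)}$, let $H_{ab}=\sum_i\sigma_i^a\sigma_{i+1}^b$. Let $T_{ab}$ and $M_{ab}$ be the symmetric traceless parts of $H_{ab}$ and $S_aS_b$. Then
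$$
H_{\rm loc}=\tfrac{1+2\alpha}3\sum_aH_{aa}+(1-\alpha)T_{zz}.
$$
By the Wigner-Eckart theorem, $T_{ab}^{(0)}=M_{ab}\otimes\tau_S$ in the spin-$S$ sector, with $\tau_S$ a Hermitian operator on the multiplicity space. We also have $\sum_{ab}M_{ab}^2=\mathbf S^2(4\mathbf S^2-3)/6$, and $M_{zz}=-\mathbf S^2/3$ at $S_z=0$. It follows that, at $S_z=0$ and on the range of $\Pi$, $H_{\rm loc}^{(0)}$ equals
$$
\hat H=\sum_{ab}Z_{ab}H_{ab},\qquad Z_{ab}=\frac{1+2\alpha}3\,\delta_{ab}-(1-\alpha)\frac{2\chi(r)}{4\mathbf S^2-3}M_{ab}.
$$
The operator $\hat H$ is Hermitian and commutes with every $S_a$. The $Z_{ab}\in\mathcal P$ are Hermitian, uniformly bounded, and commute with $\hat H$.

Put $V=e^{-i(\hat H+Y)t}$. Lemma 2, Duhamel's formula and Eq. (A1) give, up to a global phase,
$$
\|e^Ge^{-iHt}e^{-G}-e^{-iKt}V\|_*\le2\xi+CtN^{-1/4}.
$$
By Eqs. (A1) and (A3), conjugation by $e^G$ changes $W$ and $B$ by $O(N^{-1/4})$ in $\|\cdot\|_*$. With $W_t=e^{iKt}We^{-iKt}$, we obtain for $t\le T_N$
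$$
2F(j,t)-1={\rm Re}\,\langle(W_t\,VBV^\dagger)^2\rangle+O(\xi)+o(1).\tag{A5}
$$
Here and below, the constant in $O(\xi)$ is absolute.

### 3. The averaged dynamics spreads operators slowly

Let $\tilde B=e^{-i\hat Ht}Be^{i\hat Ht}$.

**Lemma 3.** *For $j\ge\ln N$ and each fixed pattern $p$, both $\|[Q_p,\tilde B]\|_2$ and $\|[\sigma_1^a,\tilde B]\|_2$ are at most $N^{-1/2}e^{C(1+t)\sqrt{\ln N}}$.*

*Proof.* We use a weighted sum of Frobenius norms, in the spirit of the quantum walk bounds of Ref. [5]. Let the index $p$ run over two families: patterns of length at most $N$, and nontrivial Pauli strings on the chain. For a string, $Q_p$ is the string itself and $\ell(p)$ is its rightmost site. Equation (A2) holds for both families, and at most $2\cdot4^\ell$ indices have length $\ell$.

Write $\nu=(a,b)$, $Q_\nu=H_\nu/\sqrt N$ and $(LQ)_p=\sum_{p'}L_{p'p}Q_{p'}$. Then
$$
i[S_a,Q_p]=(L_aQ)_p,\qquad i[H_\nu,Q_p]=(L_\nu Q)_p+O(N^{-1/2}).
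$$
The error is in operator norm, uniformly in $p$, and comes from the two ends of the chain. The matrices $L_a$ and $L_\nu$ are real and antisymmetric, with absolute column sums $O(\ell)$. The matrix $L_a$ preserves $\ell$. The matrix $L_\nu$ changes $\ell$ by at most one. Only bonds at the ends of $p$ can do so, and hence its length-changing part has bounded absolute row and column sums.

Each $Z_\nu$ is a constant plus $\psi(\mathbf s^2)$ times a quadratic polynomial in $\mathbf s$, with $\psi$ uniformly smooth and compactly supported. The Fourier representation of $\psi$ gives
$$
\|[\psi(\mathbf s^2),X]-\psi'(\mathbf s^2)[\mathbf s^2,X]\|_q\le C\|[\mathbf s^2,[\mathbf s^2,X]]\|_q .
$$
Together with Eq. (A2) and Hölder's inequality, this yields the chain rule
$$
i\sqrt N[Z_\nu,Q_p]=\sum_aZ_{\nu a}(L_aQ)_p+O(\ell^3N^{-1/2})
$$
in the 4-norm. Here $Z_{\nu a}$ is a Hermitian ordering of $\partial Z_\nu/\partial s_a$. It belongs to $\mathcal P$, is uniformly bounded, and commutes with $\hat H$. Reordering factors costs $O(\ell^3N^{-1/2})$, so in the 2-norm
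$$
i[\hat H,Q_p]=\sum_\nu Z_\nu(L_\nu Q)_p+\sum_aY_a(L_aQ)_p+O(\ell^3N^{-1/2}),\qquad Y_a=\tfrac12\sum_\nu\{Z_{\nu a},Q_\nu\}.
$$

For the rest of this proof let $X(t)=e^{i\hat Ht}Xe^{-i\hat Ht}$ and $\Delta_p=[Q_p(t),B]$. Applying Eq. (A3) to the conserved $Z_\nu$ gives
$$
\dot\Delta_p=\sum_\nu Z_\nu(L_\nu\Delta)_p+\sum_aY_a(t)(L_a\Delta)_p+\sum_a[Y_a(t),B]\,(L_aQ)_p(t)+O(\ell^3N^{-1/2}).\tag{A6}
$$
Define $y^2=\sum_p16^{-\ell(p)}\|\Delta_p\|_2^2$.

For Hermitian $X$, the quantity ${\rm Re\,Tr}(\Delta_p^\dagger X\Delta_{p'})$ is symmetric in $p,p'$. Since the matrices $L$ are antisymmetric, their length-preserving entries cancel in $dy^2/dt$. The second sum in Eq. (A6) therefore contributes nothing, and the first contributes at most $Cy^2$.

For the third sum, Eq. (A3) gives $[Y_a(t),B]=\frac12\sum_\nu\{Z_{\nu a},\Delta_\nu\}+O(N^{-1/2})$ in the 4-norm. Take $q=\ln N$. Hölder's inequality, interpolation and Eq. (A2) show that the product of $\{Z_{\nu a},\Delta_\nu\}$ with a length-$\ell$ operator $Q_{p'}(t)$ has 2-norm at most
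$$
C\|\Delta_\nu\|_2^{1-2/q}\,\|\Delta_\nu\|^{2/q}\sqrt{q\ell}\le C\sqrt{\ell\ln N}\,(y+N^{-1/2}).
$$
Because $\sum_p16^{-\ell}\ell^6$ is bounded, we conclude that
$$
\frac{d}{dt}y^2\le C\sqrt{\ln N}\,(y^2+N^{-1}).
$$
Initially $\|\Delta_p\|\le2\ell/\sqrt N$ for patterns, and $\Delta_p=0$ for strings with $\ell<j$. Hence $y(0)^2\le C(N^{-1}+4^{-j})\le C/N$. Grönwall's inequality completes the proof. ∎

For $t\le T_N$, the bound in Lemma 3 is $N^{-1/2+o(1)}$. Interpolation with the operator norm bounds the same commutators by $N^{-0.45+o(1)}$ in the $2.1$-norm. Cutoffs commute with $\hat H$, so their commutators with $\tilde B$ have operator norm $O(N^{-1/2})$. The Leibniz rule and Hölder's inequality now give
$$
\|[X,\tilde B]\|_2\le N^{-2/5}\tag{A7}
$$
for any fixed polynomial $X$ in elements of $\mathcal P$ and the $\sigma_1^a$. In particular, Duhamel's formula gives $\|VBV^\dagger-\tilde B\|_2\le tN^{-2/5}$. By Eq. (A1), we may replace $VBV^\dagger$ by $\tilde B$ in Eq. (A5).

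### 4. Evaluation

Let $S'$ be the total spin of sites $2,\dots,N$. Then $S=S'+D/2$, where
$$
D=\frac{2\boldsymbol\sigma_1\cdot\mathbf S-1}{2S+1},\qquad D^2=1,\qquad[D,S]=0 .
$$
From now on all operators are restricted to $S_z=0$. There $W^{(0)}=0$ by the Wigner-Eckart theorem, and $W$ commutes with $S'$. Thus $W$ reverses $D$, and $WSW=S-D$. It follows that
$$
W_t=e^{2iJt}\,W\,(\cos\theta-iD\sin\theta),\qquad\theta=2Jt(2S+1).
$$
The same argument at site $j$, followed by conjugation with $e^{-i\hat Ht}$, gives $\tilde BS\tilde B=S-\tilde D$. Here $\tilde D$ is Hermitian, squares to one, and commutes with $S$. Consequently $\tilde B\theta\tilde B=\theta-\phi\tilde D$, with $\phi=4Jt$.

Equation (A7) applies to $W$ and to $\chi(r)D$. By Eqs. (A1) and (A4), $\tilde BW\tilde B=W$ and $\tilde BD\tilde B=D$ up to errors $O(\xi)+o(1)$ in $\|\cdot\|_*$. To the same accuracy,
$$
\tilde BW_t\tilde B=e^{2iJt}W\big[\cos(\theta-\phi\tilde D)-iD\sin(\theta-\phi\tilde D)\big]=W_t\big(\cos\phi+i\sin\phi\,D\tilde D\big).
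$$
Since $W_t^2=1$ and $\langle D\tilde D\rangle$ is real, Eq. (A5) becomes
$$
2F(j,t)-1=\cos4Jt+O(\xi)+o(1),
$$
uniformly for $j\ge\ln N$ and $t\le T_N$. Taking $N\to\infty$ and then $\epsilon\to0$ proves Theorem 1. ∎

## Appendix B: The entanglement bound

We average the reduced state over global rotations and over a small family of unitaries. The rotations make the average insensitive to $H_c$. The family is chosen so that $H_A$ almost only shifts its parameters.

Constants in this appendix depend only on $\Lambda$, which we take to be at least one. We may assume that $n$ is large, and $\|\cdot\|_1$ now denotes the unnormalized trace norm.

Van Acoleyen, Mariën and Verstraete [7] proved that
$$
\|[X,\ln\omega]\|_1\le9p\ln(1/p)
$$
whenever $0\le X\le\omega$, ${\rm Tr}\,\omega=1$ and ${\rm Tr}X=p\le e^{-2}$. By rescaling, if $X\ge0$, ${\rm Tr}X\le1$, $\vartheta X\le\omega$ and $\vartheta\le e^{-2}$, then
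$$
\|[X,\ln\omega]\|_1\le9\ln(1/\vartheta).\tag{B1}
$$

### 1. A family of unitaries

Let $g\in SU(2)$ act on $A$ as $g^{\otimes n}$. For a traceless operator $X$, let $\|X\|_{\rm loc}$ be the maximum over sites of the summed absolute Pauli coefficients touching that site. Then $\|X\|\le n\|X\|_{\rm loc}$. Expanding the rotation of each Pauli matrix gives
$$
gH_Ag^\dagger=\sum_{\mu=1}^{90}c_\mu(g)V_\mu,\qquad|c_\mu|\le1,\qquad\|V_\mu\|_{\rm loc}\le\Lambda .
$$
The $V_\mu$ are Hermitian and independent of $g$. Nine are one-body and 81 are two-body.

Operators of Pauli weights at most $k$ and $k'$ obey $\|[X,X']\|_{\rm loc}\le2(k+k')\|X\|_{\rm loc}\|X'\|_{\rm loc}$. A nested commutator of $k$ of the $V_\mu$ therefore has local norm at most $(6\Lambda k)^k$. Set
$$
m=\lceil\sqrt{\ln n}\rceil,\qquad\lambda=\frac{90^{-m}}{\ln n},\qquad\delta=\frac{\lambda}{12\Lambda m^2}.
$$

We use a free nilpotent approximation, a standard device in the analysis of vector fields [15]. Consider the real free Lie algebra on $e_1,\dots,e_{90}$. Let $|x|$ be the $\ell^1$ norm of the coefficients of $x$ as a noncommutative polynomial, so that $|[x,x']|\le2|x||x'|$. Let $\pi$ be the Lie homomorphism with $\pi(e_\mu)=-i\delta V_\mu$.

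The Dynkin-Specht-Wever lemma [16] states that a homogeneous Lie element $x=\sum_wx_ww$ of degree $k$ equals $k^{-1}\sum_wx_w[w]$, where $[w]$ is the nested commutator of the letters of $w$. Hence
$$
\|\pi(x)\|_{\rm loc}\le\lambda^k|x|\qquad\text{in each degree }k\le2m^2.\tag{B2}
$$

Let $\mathfrak n$ be the space of Lie elements of degree at most $m$. Its dimension is $M\le2\cdot90^m$. For $y\in\mathfrak n$ with $|y|\le1$, put $u(y)=e^{\pi(y)}$. By Eq. (B2),
$$
\|u(y)-u(y')\|\le n|y-y'|,\qquad\|u\sigma u^\dagger-\sigma\|\le2\lambda\tag{B3}
$$
for every single-site unitary $\sigma$.

Define the vector field $v_\mu(y)\in\mathfrak n$ as the part of degree at most $m$ of
$$
\frac{{\rm ad}_y}{1-e^{-{\rm ad}_y}}\,e_\mu .
$$
The series of $z/(1-e^{-z})$ has radius of convergence $2\pi>2$, so $|v_\mu|\le C$. The degree-$k$ component of $v_\mu$ depends only on components of $y$ of lower degree, so ${\rm div}\,v_\mu=0$.

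The derivative of $u$ along $v_\mu$ is given by
$$
u^\dagger\partial_{v_\mu}u=\int_0^1e^{-s\,{\rm ad}\,\pi(y)}\pi(v_\mu)\,ds .
$$
Expand the integrand to order $m-1$. By unitarity, the remainder has norm at most $\|\pi({\rm ad}_y^mv_\mu)\|$. By the definition of $v_\mu$, the terms of degree at most $m$ sum to $\pi(e_\mu)$. The other terms, together with ${\rm ad}_y^mv_\mu$, have degrees between $m+1$ and $2m^2$ and total $\ell^1$ norm at most $C2^m$. Since $\lambda^m\le n^{-\ln90}$, Eq. (B2) gives
$$
\big\|\delta^{-1}\partial_{v_\mu}u-u\,(-iV_\mu)\big\|\le Cn\,2^m\lambda^{m+1}/\delta\le Cn^{-3}.\tag{B4}
$$

### 2. The averaged state

Draw $y\in\mathfrak n$ with density $P(y)\propto\max(1-|y|,0)$. Draw $g$ independently from Haar measure, and put $U=u(y)g$. Let $\rho$ be the reduced state of $AA'$, of dimension $d\le4^n$. With $\eta=n^{-4}$, define
$$
\bar\rho=(1-\eta)\,\mathbb E[U\rho U^\dagger]+\eta\,\mathbb 1/d .
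$$
Then $\|\ln\bar\rho\|\le Cn$.

Fix $(y,g)$ with $|y|\le1$. For $|z|\le1$, concavity gives $P((1-\eta)y+\eta z)\ge\eta P(z)$. Thus $P$ dominates $\eta^{M+1}$ times a probability density supported within distance $2\eta$ of $y$. The $\eta$-ball around $g$ has Haar measure at least $c\eta^3$.

Average over these two neighborhoods and use Eq. (B3). For every $0\le X\le\rho$ this produces $\tilde X\ge0$ with
$$
{\rm Tr}\tilde X={\rm Tr}X,\qquad\|\tilde X-UXU^\dagger\|_1\le Cn^{-3},\qquad e^{-\kappa}\tilde X\le\bar\rho,\qquad\kappa=C\,90^m\ln n .\tag{B5}
$$
Note that $\lambda\kappa\le C$.

Consider the relative entropy
$$
f(y,g)=-{\rm Tr}(U\rho U^\dagger\ln\bar\rho)-\mathcal S(\rho)\ge0 .
$$
Apply Eq. (B5) with $X=\rho$. Operator monotonicity of the logarithm gives $-{\rm Tr}(\tilde X\ln\bar\rho)\le\mathcal S(\tilde X)+\kappa$. Fannes' inequality gives $\mathcal S(\tilde X)\le\mathcal S(\rho)+C$. Therefore $0\le f\le C\kappa$. Averaging over $(y,g)$, and using concavity of the entropy for the lower bound, we obtain
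$$
\mathcal S(\rho)\le\mathcal S(\bar\rho)\le\mathcal S(\rho)+C\kappa .\tag{B6}
$$

### 3. The rate of change

We have
$$
\frac{d}{dt}\mathcal S(\bar\rho)=-(1-\eta)\,\mathbb E\,{\rm Tr}(U\dot\rho\,U^\dagger\ln\bar\rho),
$$
and each term of Eq. (2) contributes separately to $\dot\rho$.

*Collective term.* For any $X$ on $AA'$, the average $\mathbb E_g[g^\dagger Xg]$ commutes with all $g^{\otimes n}$. By Schur-Weyl duality, these span the permutation-invariant operators on $A$. The average therefore commutes with $H_c(t)$. Hence $H_c$ contributes nothing to $\mathbb E_g[g\dot\rho g^\dagger]$, and nothing to the rate.

*Local term.* Here $\dot\rho=-i[H_A,\rho]$. By Eq. (B4),
$$
-{\rm Tr}(U\dot\rho\,U^\dagger\ln\bar\rho)=\delta^{-1}\sum_\mu c_\mu(g)\,\partial_{v_\mu}f+O(n^{-2}),
$$
where $\rho$ and $\bar\rho$ are held fixed in the derivative. The integral of $1-|y|$ over the unit ball is its volume divided by $M+1$. Integrating by parts and using ${\rm div}\,v_\mu=0$ then gives
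$$
|\mathbb E_y\,\partial_{v_\mu}f|\le\sup f\int|v_\mu\cdot\nabla P|\le C\kappa(M+1).
$$
The contribution to the rate is at most $C\kappa M/\delta=e^{O(\sqrt{\ln n})}$.

*Boundary terms.* By splitting $h$ into positive and negative parts, it suffices to bound the contribution of $\sigma_x^a\otimes h$ with $0\le h\le1$ by a constant. In this case $\dot\rho=-i[\sigma_x^a,X]$, where $X={\rm Tr}_E(h\rho_{AA'E})$ satisfies $0\le X\le\rho$. We must bound
$$
\big|\mathbb E\,{\rm Tr}\big(U\sigma_x^aU^\dagger\,[UXU^\dagger,\ln\bar\rho]\big)\big| .
$$
By Eq. (B3), $U\sigma_x^aU^\dagger$ is within $2\lambda$ of $g\sigma_x^ag^\dagger=\sum_{a'}R_{a'}(g)\sigma_x^{a'}$, where $|R_{a'}|\le1$. By Eqs. (B1) and (B5), the difference contributes at most $2\lambda(9\kappa+C)\le C$.

What remains is $\sum_{a'}{\rm Tr}(\sigma_x^{a'}[X_{a'},\ln\bar\rho])$, with $X_{a'}=\mathbb E[R_{a'}(g)UXU^\dagger]$. Each $X_{a'}$ is a difference of two positive operators that have trace at most one and are bounded by $2\bar\rho$. Equation (B1) with $\vartheta=e^{-2}$ bounds this part by a constant.

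Altogether $|d\mathcal S(\bar\rho)/dt|\le Cb+e^{C\sqrt{\ln n}}$. Integrating, and using Eq. (B6) at both endpoints, proves Theorem 2. ∎

## Appendix C: Optimality of the bound

We write many bits into $A$ using only global pulses. The construction combines dynamical decoupling [17] with nested group commutators, as in the Solovay-Kitaev algorithm [18].

**The chain.** Set $m=\lfloor\frac14\sqrt{\ln n}\rfloor$. Consider the $M=2^{m-1}$ words $w=(w_1,\dots,w_m)$ with $w_1=z$ and $w_k\in\{x,y\}$ for $k\ge2$. For each word, reserve $n_1=\lfloor n/(M(m+1))\rfloor$ disjoint blocks of consecutive sites, labeled $0,\dots,m$ within each block.

On bond $(k-1,k)$ of such a block place $b_k=\sigma_{k-1}^a\sigma_k^{a'}$, where $a,a'$ are the two axes other than $w_k$. For $k\ge2$, order them so that $b_k$ anticommutes with $b_{k-1}$. Let $b_0$ be a Pauli matrix on site $0$ that anticommutes with $b_1$. The Hamiltonian $H_A$ is the sum of all $b_k$ with $k\ge1$.

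Write $H_A=V_x+V_y+V_z$, grouping the bonds by their letter $w_k$. A global $\pi$ rotation about axis $c$ preserves $V_c$ and reverses the other two terms. Rapid alternation between these rotated frames and the original one therefore realizes any of $\pm V_c$, or zero, to arbitrary accuracy.

**Dynamics in a block.** Let $\gamma_k$ be the Hermitian Pauli string proportional to $b_0b_1\cdots b_k$. Among these strings, $b_k$ with $k\ge1$ anticommutes only with $\gamma_{k-1}$ and $\gamma_k$. Under $V_c$, the vector of expectation values of $\gamma_0,\dots,\gamma_m$ therefore evolves by a real antisymmetric generator $\Omega_c$, with $\|\Omega_c\|\le4$. For a suitable choice of signs, its only nonzero entries below the diagonal are $(\Omega_c)_{k,k-1}=2$ for $w_k=c$.

Start from a product state with $b_0=1$ in each block. The vector is then $(1,0,\dots,0)$.

**The pulses.** Put $\delta=100^{-m}$. For each word $w'$, define a pulse sequence by
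$$
O_1=e^{\delta\Omega_{w_1'}},\qquad O_k=e^{\delta\Omega_{w_k'}}\,O_{k-1}\,e^{-\delta\Omega_{w_k'}}\,O_{k-1}^{-1}.
$$
Let $X_1=\Omega_{w_1'}$ and $X_k=[\Omega_{w_k'},X_{k-1}]$. The identity
$$
O_k-1=\big[(e^{\delta\,{\rm ad}\,\Omega_{w'_k}}-1)(O_{k-1}-1)\big]O_{k-1}^{-1}
$$
gives, by induction,
$$
\|O_k-1\|\le(8\delta)^k,\qquad\|O_k-1-\delta^kX_k\|\le2k(8\delta)^{k+1}.
$$

In a block of type $w$, a product of $m$ generators has a nonzero $(m,0)$ entry only if its letters, read from the right, spell $w$. The only term of $X_m$ with $\Omega_z$ on the right is $\Omega_{w_m'}\cdots\Omega_{w_1'}$. Hence $(X_m)_{m,0}=2^m$ if $w'=w$, and it vanishes otherwise.

Given a bit $\zeta_{w'}$ for each word, run the sequence $O_m$ for $w'$ if $\zeta_{w'}=1$, and idle for the same duration otherwise. The total time is at most $3M2^{m-1}\delta\le1$. Afterwards, in each block of type $w$,
$$
\langle\gamma_m\rangle=(2\delta)^m\zeta_w+O\big(Mm(8\delta)^{m+1}+M^2(8\delta)^{2m}\big)=(2\delta)^m\big(\zeta_w+o(1)\big).
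$$

**Readout.** Given the bits, the blocks are in a product state. Moreover $n_1(2\delta)^{2m}\ge n^{0.4}$ for large $n$. By Hoeffding's inequality, measuring $\gamma_m$ in every block recovers all $M$ bits with probability tending to one.

Finally, let $E$ consist of $M$ qubits in the state $|+\rangle$, and let their computational basis values control the pulses. This Hamiltonian $H_c(t)$ commutes with all permutations of $A$. The final state of $A$ is the uniform mixture over the bit strings. By the inequalities of Fano and Holevo, its entropy is at least $(1-o(1))M\ln2\ge e^{c\sqrt{\ln n}}$. This proves Theorem 3. ∎
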